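\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\Nmed}{N_{\mathrm{med}}}

\begin{document}

\title[Zakharov--Kuznetsov equation on a layer]{Uniqueness and non-uniqueness of weak solutions to the three-dimensional Zakharov--Kuznetsov equation on a layer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Dirichlet problem for the Zakharov--Kuznetsov equation on $\R\times\Omega$, $\Omega\subset\R^2$. Uniqueness was known for solutions having both finite energy and the weight $(1+x_+)^{3/4}$. We prove that either property suffices. The problem is unconditionally globally well-posed in $H^1_0$, and weak $L_2$-solutions with the weight $(1+x_+)^\alpha$, $\alpha>13/24$, are unique and Lipschitz in the data. For the disc, the exponent $13/24$ in the Lipschitz estimate is optimal, and for $\alpha<1/6$ weak solutions of the forced equation are not unique.
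\end{abstract}

\maketitle

\section{Introduction. Description of main results}\label{S1}

The Zakharov--Kuznetsov equation \cite{ZK}
\begin{equation}\label{1.1}
u_t+bu_x+\Delta u_x+uu_x=f(t,x,y),\qquad x\in\R,\quad y=(y_1,y_2),
\end{equation}
models ion-acoustic waves in a magnetized plasma. We consider its real solutions in $\Pi_T=(0,T)\times\Sigma$, $\Sigma=\R\times\Omega$, subject to
\begin{equation}\label{1.2}
u|_{t=0}=u_0,\qquad u|_{(0,T)\times\partial\Sigma}=0 .
\end{equation}
Here $b\in\R$ and $T>0$ are arbitrary, and $\Omega$ is a rectangle or a bounded planar domain of class $C^3$.

This problem was studied by Faminskii \cite{F15}. He constructed global weak solutions for data in weighted $L_2$ and $H^1_0$ spaces, and proved uniqueness for $H^1$-solutions with the weight $(1+x_+)^{3/4}$. Later results for three-dimensional domains with boundary also obtain uniqueness only for strong solutions, in weighted spaces on $\R_+\times\Omega$ \cite{F24} or for small regular data on bounded domains \cite{La}.

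More is known when the Fourier transform is available in all variables. In $\R^3$, Molinet and Pilod \cite{MP} proved global well-posedness in $H^s$, $s>1$. Herr and Kinoshita \cite{HK} proved it locally for $s>-1/2$ and globally in $L_2$. For the two-dimensional equation on $\R\times\mathbb T$ see \cite{MP} and Cao-Labora \cite{CL}, who reached $s>3/4$; for a half-strip see \cite{AD}. These results do not cover $\R\times\Omega$, where waves cannot escape in $y$ and eigenfunctions may concentrate near $\partial\Omega$.

We use the spaces of \cite{F15}. The symbols $L_p$, $H^s$, $H^1_0$ refer to $\Sigma$, and $L_2^{\psi}=\{\varphi:\varphi\psi^{1/2}(x)\in L_2\}$. For $\alpha\ge0$, $\beta>0$, let $\varkappa_{\alpha,\beta}$ be a smooth function with positive derivative, equal to $e^{2\beta x}$ for $x\le-1$ and to $(1+x)^{2\alpha}$ for $x\ge0$ (to $2-(1+x)^{-1/2}$ if $\alpha=0$). Put $\rho_\alpha=1+\varkappa_{\alpha,1}$ and $L_2^\alpha=L_2^{\rho_\alpha}$. The space $X^\alpha(\Pi_T)$, with its natural norm, consists of the functions $u\in C_w([0,T];L_2^\alpha)$ that vanish on $(0,T)\times\partial\Sigma$ and satisfy
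$$
|\nabla u|\in L_2(0,T;L_2^{\rho_\alpha'}),\qquad
\sup_{x_0}\int_0^T\!\!\int_{x_0}^{x_0+1}\!\!\int_\Omega|\nabla u|^2\,dy\,dx\,dt<\infty .
$$
A \emph{weak solution} is a function $u\in C_w([0,T];L_2)$ such that
$$
\int_{\Pi_T}\bigl[u(\varphi_t+b\varphi_x+\Delta\varphi_x)+\tfrac12u^2\varphi_x+f\varphi\bigr]+\int_\Sigma u_0\varphi|_{t=0}=0
$$
for all $\varphi\in C_0^\infty([0,T)\times\R;H^2(\Omega)\cap H_0^1(\Omega))$. In $X^\alpha(\Pi_T)$ this agrees, by density, with the definition in \cite{F15}. By \cite[Theorem 1.1]{F15}, a weak solution $u\in X^\alpha(\Pi_T)$ exists for all $\alpha\ge0$, $u_0\in L_2^\alpha$ and $f\in L_1(0,T;L_2^\alpha)$.

Our first theorem removes the weight from the uniqueness result of \cite{F15}. Let $\Lambda$ be the Fourier multiplier in $x$ with symbol $\max(1,|\xi|)^{-1/2}$, and let $\mathcal E(u)=\int_\Sigma(|\nabla u|^2-u^3/3)$.

\begin{theorem}\label{T1}
Let $u_0\in H_0^1$ and $f\in L_1(0,T;H_0^1)$. Then \eqref{1.1}, \eqref{1.2} has exactly one weak solution in $L_\infty(0,T;H_0^1)$. It belongs to $C([0,T];H_0^1)$, depends continuously in this space on $(u_0,f)$, and satisfies
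\begin{equation}\label{1.3}
\frac d{dt}\int_\Sigma u^2=2\int_\Sigma fu,\qquad
\frac d{dt}\mathcal E(u)=\int_\Sigma(2\nabla f\cdot\nabla u-fu^2).
\end{equation}
On bounded sets of data,
\begin{equation}\label{1.4}
\|\Lambda(u-\wt u)\|_{C([0,T];L_2)}\le C\bigl(\|\Lambda(u_0-\wt u_0)\|_{L_2}+\|\Lambda(f-\wt f)\|_{L_1(0,T;L_2)}\bigr).
\end{equation}
\end{theorem}

The second theorem removes the $H^1$-regularity instead, and also lowers the weight.

\begin{theorem}\label{T2}
Let $\alpha>13/24$, $u_0\in L_2^\alpha$ and $f\in L_1(0,T;L_2^\alpha)$. Then the weak solution of \eqref{1.1}, \eqref{1.2} in $X^\alpha(\Pi_T)$ is unique. For two such solutions and $\psi=\varkappa_{\alpha,\beta}$,
\begin{multline}\label{1.5}
\|u-\wt u\|_{L_\infty(0,T;L_2^\psi)}+\|\nabla(u-\wt u)\|_{L_2(0,T;L_2^{\psi'})}\\
\le C\bigl(\|u_0-\wt u_0\|_{L_2^\psi}+\|f-\wt f\|_{L_1(0,T;L_2^\psi)}\bigr),
\end{multline}
where $C$ is uniform for $u,\wt u$ bounded in $X^\alpha(\Pi_T)$ and $f,\wt f$ bounded in $L_1(0,T;L_2^\alpha)$. If $\Omega$ is the unit disc and $0\le\alpha<13/24$, there is no such constant.
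\end{theorem}

The two hypotheses cannot be removed together.

\begin{theorem}\label{T3}
Let $\Omega$ be the unit disc, $0\le\alpha<1/6$ and $0\le s<1/3$. There is $f\in L_1(0,T;L_2^\alpha\cap H^s)$ for which \eqref{1.1}, \eqref{1.2} with $u_0=0$ has two distinct weak solutions in $X^\alpha(\Pi_T)\cap C([0,T];H^s)$. Both satisfy the first identity in \eqref{1.3}.
\end{theorem}

\begin{remark}
We do not settle uniqueness in $X^\alpha(\Pi_T)$ for $1/6\le\alpha\le13/24$. We also do not know whether non-uniqueness occurs for $f\equiv0$ or for a rectangle.
\end{remark}

The uniqueness proofs use Bourgain's modulation decomposition \cite{B} and frequency-dependent time intervals, as in Ionescu, Kenig and Tataru \cite{IKT}. Improving an arbitrary solution in finitely many steps follows an idea of Zhou \cite{Z}. Interactions are sorted by their longitudinal group velocities, as in \cite{MP,CL}. The resonance behind the number $13/24$ is the analogue for the disc of the one identified in \cite{CL}. Deriving forced non-uniqueness from an instability is an idea of Vishik \cite{V}; see also \cite{ABC}. Our construction is not self-similar: it uses a cascade of three-wave instabilities of whispering gallery modes.

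The substitution $x\to x-bt$ preserves all the spaces above, so from now on $b=0$. We write $\cL=\partial_t+\Delta\partial_x$, and $A$ for the operator $-\Delta_y$ with Dirichlet conditions. The symbol $\|\cdot\|$ is the $L_2$-norm in all the variables present. The relation $p\lesssim q$ means $p\le Cq$. The relation $p\lessapprox q$ means $p\le C_\eps N^\eps q$ for every $\eps>0$, where $N$ is the largest frequency involved. We freely use
\begin{equation}\label{1.6}
\|\varphi\|_{H^2(\Omega)}\lesssim\|A\varphi\|,\qquad \|\varphi\|_{L_\infty(\Omega)}^2\lesssim\|\varphi\|\,\|A\varphi\|,
\end{equation}
and we need one finer inequality on $\Omega$. Spectra below refer to $A$.

\begin{lemma}\label{L1.1}
Let $1\le N\le D$. Let the spectrum of $\varphi_1$ lie in $[N^2/4,\infty)$, and let the spectra of $\varphi_2,\varphi_3$ lie in one subinterval of $[0,4N^2]$ of length $D$. Then
$$
\Bigl|\int_\Omega\varphi_1\varphi_2\varphi_3\Bigr|\lessapprox\gamma(D)\prod_j\|\varphi_j\|,\qquad\gamma(D)=N^{-1/3}D^{2/3}.
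$$
\end{lemma}

\begin{proof}
Koch, Smith and Tataru \cite[Theorem 1.1]{KST} proved that, on a closed surface with a Lipschitz metric, $\|\varphi\|_{L_8}\lesssim k^{1/4}(\log k)^{3/2}\|\varphi\|$ whenever $\varphi$ has spectrum in $[k^2,(k+1)^2]$, $k\ge2$. This applies to $A$ by odd reflection. A rectangle gives a flat torus. A $C^3$-domain gives its double, whose metric in normal coordinates is the Lipschitz metric $dn^2+(1-\kappa(s)|n|)^2ds^2$.

Let $\|\varphi_j\|=1$, and let the subinterval be $[K^2-D,K^2]$. It meets $O(D/K)$ intervals $[k^2,(k+1)^2]$. Hence, for $j=2,3$,
$$
\|\varphi_j\|_{L_8}\lessapprox B:=K^{-1/4}D^{1/2},\qquad\|\varphi_j\|_{L_6}\lessapprox B^{8/9}.
$$
The Gagliardo--Nirenberg inequality gives $\|\nabla\varphi_j\|_{L_3}^2\lesssim\|\varphi_j\|_{L_6}\|\varphi_j\|_{H^2}\lessapprox K^2B^{8/9}$. Thus $\|\nabla(\varphi_2\varphi_3)\|\lessapprox KB^{4/3}\lesssim(ND)^{2/3}$. Finally, $\|A^{-1/2}\varphi_1\|\le2/N$.
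\end{proof}

Section~\ref{S2} contains the linear and trilinear estimates. Theorem~\ref{T1} is proved in Section~\ref{S3}, Theorem~\ref{T2} in Sections~\ref{S4} and~\ref{S5}, and Theorem~\ref{T3} in Section~\ref{S6}.

\section{Auxiliary estimates for the linear equation}\label{S2}

Take the Fourier transform in $x$ and expand in eigenfunctions of $A$, with eigenvalues $\lambda$. The group $S(t)$ of the equation $\cL v=0$ becomes multiplication by $e^{it\omega}$, where
$$
\omega=\xi^3+\xi\lambda,\qquad c:=\partial_\xi\omega=3\xi^2+\lambda .
$$
For $N,M\in\{1,2,4,\dots\}$, let $P_N$ and $\Pi_M$ be the orthogonal projections onto $\{N^2\le1+c<4N^2\}$ and $\{M\le\max(1,|\xi|)<2M\}$. Then $P_N\Pi_M=0$ unless $M\le N$. Also $\|P_Ng\|_{L_p}\lesssim N^{3/2-3/p}\|g\|$ for $p\ge2$, and the dual bound holds.

Write $v\in L_2(\R\times\Sigma)$ as $v(t)=\int e^{it\sigma}S(t)g_\sigma\,d\sigma$, and call $\sigma$ the modulation. For $L\in2^{\mathbb Z}$, let $Q_L$ restrict to $L\le|\sigma|<2L$. For $0<\tau\le1$ put
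\begin{gather*}
[v]=\sup_{h>0}h^{-1/2}\|S(-h)v(\cdot+h)-v\|\sim\sup_LL^{1/2}\|Q_Lv\|,\qquad
\|v\|_{(\tau)}=\tau^{-1/2}\|v\|+[v],\\
\|v\|_{(\tau)}^*=\tau^{-1/2}\|v\|+\int\|g_\sigma\|\,d\sigma+\Bigl(\int|\sigma|\,\|g_\sigma\|^2d\sigma\Bigr)^{1/2}\gtrsim\|v\|_{(\tau)}.
\end{gather*}
Bounded multipliers in $(\sigma,\xi,\lambda)$ are bounded in these norms. Bernstein's inequality in $t$ gives
\begin{equation}\label{2.1}
\|v\|_{L_4(\R;L_2)}\lesssim\tau^{1/4}\|v\|_{(\tau)},\qquad\|Q_{\ge L}v\|_{L_4(\R;L_2)}\lesssim L^{-1/4}[v].
\end{equation}
If $v_j=P_{\le N}v_j$, it follows from \eqref{2.1} and the definitions that
\begin{equation}\label{2.2}
\|v_1Q_{\ge N^{10}}v_2\|\lesssim N^{-1}\|v_1\|_{(1)}\|v_2\|_{(1)},\qquad
\|Q_{<N^{10}}v_j\|_{(\tau)}^*\lesssim\log(2N)\|v_j\|_{(\tau)}.
\end{equation}
If a time interval $I$ is divided into intervals $I_i$ with lengths in $[\tau/2,\tau]$, then
\begin{equation}\label{2.3}
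[1_Iv]^2\lesssim\sum_i\|1_{I_i}v\|_{(\tau)}^2 .
\end{equation}
Indeed, for $h\le\tau$ the supports of the differences have bounded overlap, and for $h>\tau$ the $L_2$-norm suffices.

\begin{lemma}\label{L2.1}
Let $v=P_Nv$ and $\cL v=g+F$ on $I=[t_1,t_2]$, where $g,F\in L_1(I;L_2)$. Then
$$
[1_Iv]\lesssim\tau^{-1/2}\|1_Iv\|+\|v(t_1)\|+\|v(t_2)\|+\|g\|_{L_1(I;L_2)}+\sup_z\Bigl|\int_{I\times\Sigma}Fz\Bigr|,
$$
where the supremum is over $z=P_Nz$ with $\|z\|_{(\tau)}\le1$.
\end{lemma}

\begin{proof}
The first term controls $L\le1/\tau$. For $L>1/\tau$ use $L^{1/2}\|Q_L1_Iv\|\le L^{-1/2}\|Q_L\cL(1_Iv)\|$ and
$$
\cL(1_Iv)=1_I(g+F)+v(t_1)\delta_{t_1}-v(t_2)\delta_{t_2}.
$$
Test against $z=Q_LP_Nz$ with $\|z\|=L^{-1/2}$. Such $z$ satisfy $\|z\|_{L_\infty(\R;L_2)}+\|z\|_{(\tau)}\lesssim1$.
\end{proof}

Let $|v|_\Omega(t,x)=\|v(t,x,\cdot)\|_{L_2(\Omega)}$.

\begin{lemma}\label{L2.2}
If $v=\Pi_Mv$, then
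\begin{equation}\label{2.4}
\bigl\||v|_\Omega\bigr\|_{L_4(\R_t;L_\infty(\R_x))}\lesssim M^{-1/4}\|v\|^*_{(\tau)}.
\end{equation}
If the values of $c$ on the spectra of $v_1$ and $v_2$ are at distance at least $D$, then
\begin{equation}\label{2.5}
\bigl\||v_1|_\Omega|v_2|_\Omega\bigr\|\lesssim D^{-1/2}\|v_1\|^*_{(\tau)}\|v_2\|^*_{(\tau)}.
\end{equation}
If $K\le N/4$, then
\begin{equation}\label{2.6}
\|P_Kv_1\,P_Nv_2\|\lessapprox KN^{-1}\|P_Kv_1\|_{(1)}\|P_Nv_2\|_{(1)}.
\end{equation}
\end{lemma}

\begin{proof}
For $M=1$, \eqref{2.4} follows from \eqref{2.1}. In the other cases of \eqref{2.4} and \eqref{2.5}, Minkowski's inequality reduces the proof to free solutions. Square summation over the eigenfunctions reduces it further to solutions consisting of one mode each. These are translates of solutions of the Airy equation, so \eqref{2.4} is the estimate $\||\partial_x|^{1/4}e^{-t\partial_x^3}g\|_{L_4(\R_t;L_\infty(\R_x))}\lesssim\|g\|$ of \cite{KPV}.

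Plancherel's theorem gives \eqref{2.5}, since the map $(\xi_1,\xi_2)\mapsto(\xi_1+\xi_2,\omega_1+\omega_2)$ has Jacobian $|c_1-c_2|\ge D$ and is at most two-to-one there. For \eqref{2.6}, combine \eqref{2.2}, \eqref{1.6}, and \eqref{2.5} with $D=3N^2/4$.
\end{proof}

The next estimate improves on the factor $N$ given by \eqref{1.6}.

\begin{lemma}\label{L2.3}
If $v=\Pi_MP_{\le N}v$, then
$$
\|v\|_{L_2(\R^2_{t,x};L_\infty(\Omega))}\lesssim\tau^{1/2}G\|v\|_{(\tau)},\qquad G=NM^{-1/2}(MN^{3/2}+\tau^{-1})^{1/6}.
$$
\end{lemma}

\begin{proof}
For $M=1$ use \eqref{1.6}. Let $M\ge2$, and let $\|\cdot\|_{2,\infty}$ denote the norm on the left, also when $\Omega$ is replaced by $\R^2$.

First let $y\in\R^2$, with dual variable $\eta$, and let the spectrum of $v$ lie in $\{M\le|\xi|\le2M,\ |\eta|\le K\}$, where $K\ge M$. Let $k(t,x,y)$ be the kernel of $S(t)$, with smooth cut-offs to $|\xi|\sim M$ and $|\eta|\lesssim K$. The second cut-off is a convolution in $y$ with a function of bounded $L_1$-norm. Without it, integration in $\eta$ leaves an integral in $\xi$ with amplitude $C(t\xi)^{-1}$ and phase $x\xi+t\xi^3-|y|^2/(4t\xi)$. The third derivative of this phase has modulus at least $6|t|$. By van der Corput's lemma, $|k|\lesssim M^{-1}|t|^{-4/3}$ (cf.\ \cite{LS}). For $|x|\ge CK^2|t|$, two integrations by parts in $\xi$ give $|k|\lesssim MK^2(1+M|x|)^{-2}$. Therefore
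$$
\int\sup_y|k|\,dx\lesssim K^2M^{-1}|t|^{-1/3}.
$$
By the $TT^*$ argument, on a time interval of length $\theta$ we have $\|S(t)g\|_{2,\infty}\lesssim KM^{-1/2}\theta^{1/3}\|g\|$. Apply Duhamel's formula on each such interval, average over the initial time, and sum the squares. This bounds $\|v\|_{2,\infty}$ by $CKM^{-1/2}\theta^{-1/6}(\|v\|+\theta\|\cL v\|)$. Optimizing in $\theta$ gives
\begin{equation}\label{2.7}
\|v\|_{2,\infty}\lesssim KM^{-1/2}\|v\|^{5/6}\|\cL v\|^{1/6}.
\end{equation}

Now let $\partial\Omega\in C^3$ and $r=N^{-1/2}$. Cover $\overline\Omega$, with bounded overlap, by discs of radii comparable to $r$, each inside $\Omega$ or centred on $\partial\Omega$. Choose cut-offs $\phi_i$ supported in them, with $|\nabla^j\phi_i|\lesssim r^{-j}$ and $\max_i\phi_i=1$ on $\Omega$. For an interior disc put $v_i=\phi_iv$. In a boundary disc, choose Cartesian coordinates in which $\Omega=\{y_2>h(y_1)\}$ and $h(0)=h'(0)=0$. Let $v_i$ be the odd extension in $y_2$ of $(\phi_iv)(t,x,y_1,y_2+h(y_1))$.

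This change of variables perturbs $\Delta_y$ by $O(r)\nabla_y^2+O(1)\nabla_y$. Since $rN^2+N/r+r^{-2}\lesssim N^{3/2}$, \eqref{1.6} gives
$$
\sum_i\bigl(\|v_i\|^2+N^{-4}\|\nabla_y^2v_i\|^2\bigr)\lesssim\|v\|^2,\qquad
\sum_i\|\cL v_i\|^2\lesssim E^2,
$$
where $E=MN^{3/2}\|v\|+\|\cL v\|$. For a rectangle, one function $v_i$ suffices: the odd periodic extension of $v$ times a fixed cut-off.

Apply \eqref{2.7} to the parts of $v_i$ with $|\eta|\le N$ and with $|\eta|\sim K>N$. H\"older's inequality in $i$ yields
$$
\|v\|_{2,\infty}\lesssim\sum_{K\ge N}KM^{-1/2}(N/K)^{5/3}\|v\|^{5/6}E^{1/6}\lesssim NM^{-1/2}\|v\|^{5/6}E^{1/6}.
$$
Use this for the part of $v$ with $|\sigma|\lesssim MN^{3/2}+\tau^{-1}$ and for each remaining $Q_Lv$, and sum.
\end{proof}

We turn to the form $\cT(v_1,v_2,v_3)=\int_{\R\times\Sigma}v_1v_2v_3$, where $v_j=P_{N_j}\Pi_{M_j}v_j$. Denote the ordered numbers $N_j$ by $N_{\min}\le\Nmed\le N$, and put $m=\min M_j$, $M=\max M_j$. Since $\xi_1+\xi_2+\xi_3=0$, the form vanishes unless two of the $M_j$ are at least $M/2$. In particular, we may always assume $M\le2\Nmed$.

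\begin{lemma}\label{L2.4}
Let $\|v_j\|_{(\tau)}\le1$. Then
\begin{align}
M|\cT|&\lessapprox\tau^{1/2}N^{47/48}+\tau^{3/4}N^{13/12}&&\text{if }\ N^{-5/2}\le\tau\le1,\label{2.8}\\
(mM)^{1/2}|\cT|&\lessapprox\tau^{1/2}N^{-1/16}(M+N_{\min})&&\text{if }\ N^{-3/2}\le\tau\le1.\label{2.9}
\end{align}
\end{lemma}

\begin{proof}
We may assume that $N$ is large and $M_1=m$. By \eqref{2.2}, we may also assume $\|v_j\|^*_{(\tau)}\le1$.

Call a dyadic cube in the variables $(c_1,c_2,c_3)\in[0,4N^2)^3$ \emph{close} if the indices of its three dyadic intervals differ pairwise by at most $2$. Put $D_0=\max(N,2^{-10}mM)$. Partition $[0,4N^2)^3$ into the close cubes of side $D=D_0$ and the cubes of side $D\in[D_0,N^2]$ that are not close but have a close parent. Call the latter \emph{separated}. On every cube of the partition, $|c_i-c_j|\le6D$.

Decompose the $v_j$ accordingly, and cut $v_2,v_3$ further into $\xi$-intervals of length $m$. For fixed $D$, each $c$-interval occurs in $O(1)$ cubes. Within a cube, each piece of $v_2$ interacts with $O(1)$ pieces of $v_3$, and conversely. The norms $\|\cdot\|_{(\tau)}^*$ of the pieces are square summable by Minkowski's inequality, and there are $O(\log N)$ values of $D$. It thus suffices to estimate one triple of pieces, again denoted by $v_j$.

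For this triple,
\begin{equation}\label{2.10}
\Bigl|\int_\Omega v_1v_2v_3\,dy\Bigr|\lessapprox\gamma(D)\,|v_1|_\Omega|v_2|_\Omega|v_3|_\Omega,\qquad\gamma(D)\le D^{1/2}.
\end{equation}
If $D\sim N^2$, this follows from \eqref{1.6}. Otherwise use $\lambda_j=c_j-3\xi_j^2$. The values $\lambda_2,\lambda_3$ lie in one interval of length $O(D+mM)=O(D)$, and $\lambda_1\ge N^2-O(D)\ge N^2/4$. So Lemma~\ref{L1.1} applies.

\emph{Close cubes with $D_0=N$.} Estimate $v_1$ in $L_2$, $v_2$ by \eqref{2.1} and $v_3$ by \eqref{2.4}. Then $|\cT|\lessapprox N^{1/3}\tau^{3/4}M^{-1/4}$. Hence
$$
M|\cT|\lessapprox\tau^{3/4}N^{13/12},\qquad(mM)^{1/2}|\cT|\lessapprox\tau^{1/2}N^{5/6},
$$
where the second bound uses $mM\lesssim N$.

\emph{Close cubes with $D_0>N$.} Now $m>1$, so $|\xi_j|\ge M_j$. We have
$$
\omega_1+\omega_2+\omega_3=\xi_2(c_2-c_1)+\xi_3(c_3-c_1)-6\xi_1\xi_2\xi_3 .
$$
The modulus of this sum is at least $3mM^2-12MD_0\ge2mM^2$. Thus one factor has modulation $\gtrsim mM^2$. Estimate it in $L_2$, another factor with $M_j\sim M$ by \eqref{2.4}, and the third by \eqref{2.1}. This gives
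$$
M|\cT|\lessapprox MD_0^{1/2}(mM^2)^{-1/2}M^{-1/4}\tau^{1/4}\lesssim(M\tau)^{1/4}\le\tau^{1/2}N^{7/8}.
$$

\emph{Separated cubes.} At least two of the three pairs of intervals are at distance $\ge D$. By symmetry, let $(1,2)$ be such a pair. Apply \eqref{2.5} to it. Then use either \eqref{2.10}, or Lemma~\ref{L2.3} for $v_3$:
\begin{equation}\label{2.11}
|\cT|\lessapprox\tau^{1/2}D^{-1/2}\min(\gamma(D),G).
\end{equation}
If $\tau\ge N^{-5/2}$, then $G\lesssim N^{17/12}M^{-1/2}$, and
$$
MD^{-1/2}\gamma(D)^{3/4}G^{1/4}=MN^{-1/4}G^{1/4}\lesssim N^{47/48}.
$$
This proves \eqref{2.8}.

If $\tau\ge N^{-3/2}$, then $G\lesssim N^{5/4}M^{-1/3}$, so $\min(M,G)\lesssim N^{15/16}$. Since $mM\lesssim D$, \eqref{2.11} gives $(mM)^{1/2}|\cT|\lessapprox\tau^{1/2}\min(M,G)$. This proves \eqref{2.9} when $N_{\min}\ge N/2$.

Finally, if $N_{\min}\le N/4$, only separated cubes with $D\sim N^2$ occur. By \eqref{1.6}, we may replace $\gamma(D)$ by $N_{\min}$ in \eqref{2.11}. It remains to note that $M\min(N_{\min},G)\le(M+N_{\min})\min(M,G)$.
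\end{proof}

\section{Well-posedness in the energy space}\label{S3}

Let $u,\wt u\in L_\infty(0,T;H_0^1)$ be weak solutions with forces $f,\wt f\in L_1(0,T;H_0^1)$, and let $T\le1$. Constants in this section depend on bounds for these four norms, but not on $T$. With $w=u-\wt u$, $U=(u+\wt u)/2$ and $g=f-\wt f$, we have
\begin{equation}\label{3.1}
\cL w+(Uw)_x=g.
\end{equation}
Put $d=\sup_t\|\Lambda w(t)\|+\|\Lambda g\|_{L_1(0,T;L_2)}$.

\begin{lemma}\label{L3.1}
Let $a=3/25$. For every $N$ and every interval $I\subset[0,T]$ with $|I|\le N^{-a}$,
\begin{equation}\label{3.2}
[1_IP_Nu]+[1_IP_N\wt u]\lesssim N^{-1},\qquad[1_IP_N\Lambda w]\lesssim d .
\end{equation}
\end{lemma}

\begin{proof}
We first prove \eqref{3.2} for $a=3/2$. We have $\|P_N(uu_x)\|\lesssim N^{1/2}\|uu_x\|_{L_{3/2}}\lesssim N^{1/2}$. For $z=P_Nz$,
$$
\|Uz\|\lesssim N^{1/2}\|z\|,\qquad\|(Uz)_x\|\lesssim N^{3/2}\|z\|,
$$
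so $\|\Lambda^{-1}(Uz)\|\lesssim N\|z\|$. By duality, $\|P_N\Lambda(Uw)_x\|\lesssim N^{3/2}d$. Now apply Lemma~\ref{L2.1} with $\tau=N^{-3/2}$, measuring the whole right-hand side in $L_1(I;L_2)$.

Next assume \eqref{3.2} for some $a\le3/2$. We prove it for $a'=\max(a-\delta,3/25)$, where $\delta=1/200$. Finitely many such steps give the lemma.

Fix a frequency $N_3$, put $\tau=N_3^{-a'}$, and let $|I|\le\tau$. Apply Lemma~\ref{L2.1} to $N_3P_{N_3}u$, $N_3P_{N_3}\wt u$ and $P_{N_3}\Lambda w$. Only the last term in that lemma needs an estimate. Decompose its three factors by $P_{N_j}\Pi_{M_j}$. The third factor is $z$, and in the equation for $w$ the second is $w$. Normalize the pieces of $u,\wt u,U$ by $N_j^{-1}$, and those of $w$ by $M_2^{1/2}d$. We must then sum terms $\mu|\cT(v_1,v_2,v_3)|$, where
$$
\mu=\frac{N_3M_3}{N_1N_2}\ \ \text{for }u,\wt u,\qquad\mu=\frac{(M_2M_3)^{1/2}}{N_1}\ \ \text{for }w.
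$$
By \eqref{3.2} and \eqref{2.3}, $\|v_3\|_{(\tau)}\lesssim1$ and
$$
\|v_j\|\lesssim\tau^{1/2},\qquad[v_j]\lesssim(1+\tau N_j^a)^{1/2}\lesssim N^{\delta/2}(1+N_j/N_3)^{a/2}.
$$

Suppose $N_{\min}\le N/4$. Since $M\le2\Nmed$, both coefficients satisfy $\mu\lesssim N_3/N_{\min}$. Applying \eqref{2.6} to the lowest and highest frequencies, we get
$$
\mu|\cT|\lessapprox N^\delta(N_3/N)^{1-a/2}N_3^{-a'/2}\le N^{\delta-3/50}.
$$
Suppose $N_{\min}\ge N/2$. Then $\mu\lesssim M/N$, and \eqref{2.8} gives
$$
\mu|\cT|\lessapprox N^\delta(\tau^{1/2}+\tau^{3/4}N^{1/12})\lesssim N^{\delta-1/150}.
$$
There are $O(\log^6(2N))$ terms for each $N$, so the series converges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
The operator $H=\Lambda^2\partial_x$ is bounded on $L_2$. Applying $P_{\le K}$ to \eqref{3.1} and letting $K\to\infty$, we obtain
$$
\|\Lambda w(t)\|^2=\|\Lambda w(0)\|^2+2\int_{\Pi_t}\Lambda g\,\Lambda w+2\int_{\Pi_t}Uw\,Hw .
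$$
Decompose $U,w,Hw$ by $P_{N_j}\Pi_{M_j}$, $j=1,2,3$. If $2M_1\le\min(M_2,M_3)$, then $\xi_2,\xi_3$ have opposite signs and $H$ acts as $i\operatorname{sign}\xi$. These terms cancel when the indices $2$ and $3$ are interchanged.

In the remaining terms, $M_2M_3\le mM$ and $N_1\gtrsim M+N_{\min}$. Divide $[0,t]$ into $O(1/\tau)$ intervals of length at most $\tau=N^{-3/25}$. By Lemma~\ref{L3.1} and \eqref{2.9}, each such term is
$$
\lessapprox d^2\tau^{-1/2}N^{-1/16}=d^2N^{-1/400}.
$$
The terms with $N\le R$ are also bounded in total by $C_RTd^2$. Hence
$$
d^2\le C\bigl(\|\Lambda w(0)\|+\|\Lambda g\|_{L_1(0,T;L_2)}\bigr)^2+(CR^{-1/500}+C_RT)d^2 .
$$
Choose $R$ large and then $T$ small. Iteration gives \eqref{1.4}, and hence uniqueness, for every $T$.

The first identity in \eqref{1.3} holds for every weak solution in $L_\infty(0,T;H^1_0)$, again by applying $P_{\le K}$. For existence, solve
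$$
\cL u^K+P_{\le K}(u^Ku^K_x)=P_{\le K}f,\qquad u^K(0)=P_{\le K}u_0 .
$$
This is an ordinary differential equation in $P_{\le K}L_2$, and its solution satisfies \eqref{1.3} with the force $P_{\le K}f$. Since $\int|v|^3\lesssim\|v\|^{3/2}\|\nabla v\|^{3/2}$, the $u^K$ exist on $[0,T]$ and are bounded in $H_0^1$ in terms of the data. By local compactness, a subsequence converges in $C_w([0,T];H_0^1)$ to a weak solution $u$.

The first identity in \eqref{1.3} gives $\|u^K(t)\|\to\|u(t)\|$. So $u^K(t)\to u(t)$ in $L_p$ for $2\le p<6$, and
$$
\mathcal E(u(t))\le\mathcal E(u_0)+\int_{\Pi_t}(2\nabla f\cdot\nabla u-fu^2).
$$
Uniqueness and the symmetry $(t,x)\to(-t,-x)$ give the opposite inequality. Thus \eqref{1.3} holds, $\|\nabla u(t)\|$ is continuous, and $u\in C([0,T];H_0^1)$.

If a sequence of data converges, the solutions converge in $C([0,T];L_2)$ by \eqref{1.4} and interpolation. By \eqref{1.3}, their $H^1$-norms converge uniformly in $t$. They therefore converge in $C([0,T];H_0^1)$.
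\end{proof}

\section{Continuous dependence of weak solutions}\label{S4}

Let $\alpha>13/24$. For $X\ge1$ and $0\le\kappa\le1/4$, put $\ell_N=\min(1,X^{1/2}/N)$ and
$$
\|v\|_{Z^\kappa}=\sup_N\bigl(\ell_N^{-1}\|P_Nv\|+(NX)^{-\kappa}[P_Nv]\bigr).
$$

\begin{lemma}\label{L4.1}
There is $\delta=\delta(\alpha)>0$ such that, if $v_j=P_{N_j}\Pi_{M_j}v_j$ and $\|v_j\|_{Z^\kappa}\le1$, then
$$
X^{-\alpha}M|\cT(v_1,v_2,v_3)|\lesssim(NX)^{-\delta}(N_{\min}X)^{2\kappa}.
$$
\end{lemma}

\begin{proof}
Fix $\rho$ with $1/24<\rho<\min(1/4,\alpha-1/2)$, and then a small $\nu>0$. If $N_{\min}\le N^{1-\nu}/4$, then \eqref{2.6} and $M\ell_{\Nmed}\le2X^{1/2}$ give
$$
X^{-\alpha}M|\cT|\lessapprox X^{1/2-\alpha}(N_{\min}/N)^{1-\kappa}(N_{\min}X)^{2\kappa},
$$
which suffices.

Otherwise put $Y=(NX)^\kappa$ and $\tau=\min(1,XN^{-2}Y^{-2})$. Then $\tau\ge N^{-5/2}$ and $\|v_j\|_{(\tau)}\lesssim N^\nu Y$. Moreover, $Y\tau^{1/2}\le X^{1/2}/N$ and $\tau^{1/4}\le(X/N^2)^\rho$. By \eqref{2.8},
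$$
X^{-\alpha}M|\cT|\lessapprox N^{3\nu}Y^2X^{1/2-\alpha}\bigl(N^{-1/48}+X^\rho N^{1/12-2\rho}\bigr).
$$
Since $Y^2\lesssim N^\nu(N_{\min}X)^{2\kappa}$, the claim follows for small $\nu$.
\end{proof}

Let $u,\wt u\in X^\alpha(\Pi_T)$ be weak solutions, and define $w,U,g$ as in \eqref{3.1}. Constants may now depend on the norms listed in Theorem~\ref{T2}. Fix $I=[0,t]\subset[0,T]$.

Let $J$ be one of the intervals $[j,j+1]$, $j\le0$, or $[2^{j-1},2^j]$, $j\ge1$. Denote its length by $X$ and its centre by $x_J$. Put $\Sigma_J=(x_J-X,x_J+X)\times\Omega$; these sets have bounded overlap. A \emph{cut-off} is a real function $\phi(x)=\phi_0((x-x_J)/X)$, with $\phi_0$ in a bounded subset of $C_0^\infty(-1,1)$. Constants may depend on this subset, but not on $J$ or $t$. Put
\begin{multline*}
e_J=X^{-1/2}\|\nabla w\|_{L_2(I\times\Sigma_J)}+\|w\|_{L_2(I\times\Sigma_J)}\\
+\|w(0)\|_{L_2(\Sigma_J)}+\|w(t)\|_{L_2(\Sigma_J)}+\|g\|_{L_1(I;L_2(\Sigma_J))}.
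\end{multline*}

\begin{lemma}\label{L4.2}
For $\kappa=0$ and every cut-off $\phi$,
\begin{equation}\label{4.1}
\|1_I\phi u\|_{Z^\kappa}+\|1_I\phi\wt u\|_{Z^\kappa}\lesssim X^{-\alpha},\qquad\|1_I\phi w\|_{Z^\kappa}\lesssim e_J .
\end{equation}
\end{lemma}

\begin{proof}
The functions $u,\wt u$ solve equations of the form \eqref{3.1}, with coefficients $u/2$ and $\wt u/2$. For them the analogue of $e_J$ is $O(X^{-\alpha})$. So it suffices to describe each step for $w$.

Let $\phi^*$ be a cut-off equal to $1$ on $\operatorname{supp}\phi$. Then
\begin{equation}\label{4.2}
\cL(\phi w)=\phi g+[\cL,\phi]w+F,\qquad F=-(\phi^*U\,\phi w)_x+\phi^*U\,\phi'w,
\end{equation}
where $[\cL,\phi]w=\phi'(3w_{xx}+\Delta_yw)+3\phi''w_x+\phi'''w$. The definition of $e_J$ gives
$$
\|1_IP_N(\phi w)\|\lesssim\ell_Ne_J,\qquad\|1_IP_N[\cL,\phi]w\|\lesssim NX^{-1/2}e_J\le\ell_N^{-1}e_J .
$$
Hence, for $Y\ge1$, Lemma~\ref{L2.1} with $\tau^{1/2}=\ell_{N_3}/Y$ yields
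\begin{equation}\label{4.3}
[1_IP_{N_3}(\phi w)]\lesssim Ye_J+\sup\Bigl\{\Bigl|\int_{I\times\Sigma}Fz\Bigr|:\ z=P_{N_3}z,\ \|z\|_{(\tau)}\le1\Bigr\}.
\end{equation}

Estimate $\phi^*U$ in $L_\infty(I;L_2)$, and $\phi w$, $\phi'w$ in $L_2(I;L_6)$. This gives $\|1_IP_{N_3}F\|\lesssim N_3^{3/2}X^{1/2-\alpha}e_J$. Take $Y=(N_3X)^{1/4}$, so that $\tau^{1/2}N_3^{3/2}\le Y$. Then \eqref{4.3} proves \eqref{4.1} for $\kappa=1/4$.

Assume \eqref{4.1} for some $\kappa$ and all cut-offs. Put $\kappa'=\max(0,\kappa-\delta/4)$ and $Y=(N_3X)^{\kappa'}$. The functions $z$ in \eqref{4.3} satisfy $\|Yz\|_{Z^\kappa}\lesssim1$. Lemma~\ref{L4.1}, summed over $N_1,N_2$ and the $M_j$, bounds the supremum by
$$
CY^{-1}(N_3X)^{2\kappa-\delta/2}e_J\le CYe_J .
$$
This is \eqref{4.1} for $\kappa'$. Finitely many steps reach $\kappa=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}, estimate \eqref{1.5}]
Multiply \eqref{4.2} by $2P_{\le K}(\phi w)$ and integrate over $I\times\Sigma$. We have $\phi w\in L_2(I;H_0^1)$ and $[\cL,\phi]w\in L_2(I;H^{-1})$. So all the linear terms converge as $K\to\infty$, and
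\begin{equation}\label{4.4}
\int_\Sigma\phi^2w^2\Big|_0^t+\int_{\Pi_t}(\phi^2)'(3w_x^2+|\nabla_yw|^2)=\int_{\Pi_t}\bigl((\phi^2)'''w^2+2\phi^2gw\bigr)+\mathcal N,
\end{equation}
where $\mathcal N=\lim_K2\int_{\Pi_t}FP_{\le K}(\phi w)$. Decompose this integral dyadically. For $NX>R$ use Lemmas~\ref{L4.1} and~\ref{L4.2} with $\kappa=0$, and for $NX\le R$ use Bernstein's inequality. Then
$$
|\mathcal N|\le CR^{-\delta/2}e_J^2+C_R\|w\|_{L_2(I\times\Sigma_J)}^2 .
$$

On $\Sigma_J$ we have $\psi\sim\psi(x_J)$ and $\psi'\sim\psi(x_J)/X$. A quadratic partition of unity gives $\psi=\sum_J\psi(x_J)\phi_J^2$ with cut-offs $\phi_J$. Put
$$
E=\int_\Sigma\psi w^2(t)+\int_{\Pi_t}\psi'|\nabla w|^2<\infty,\qquad E_0=\|w(0)\|_{L_2^\psi}^2+\|g\|_{L_1(0,T;L_2^\psi)}^2 .
$$
Then $\sum_J\psi(x_J)e_J^2\lesssim E+E_0+\int_{\Pi_t}\psi w^2$, where Minkowski's inequality is used for $g$. So the identities \eqref{4.4} for $\phi_J$, multiplied by $\psi(x_J)$, can be summed absolutely. We obtain
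$$
E\le CE_0+CR^{-\delta/2}E+C_R\int_{\Pi_t}\psi w^2+2\int_{\Pi_t}\psi|gw| .
$$
For large $R$, Gronwall's lemma gives \eqref{1.5}, and hence uniqueness.
\end{proof}

\section{Optimality of the exponent $13/24$}\label{S5}

From now on $\Omega$ is the unit disc, with polar coordinates $(r,\theta)$. The $n$th \emph{sector} is the space of functions $\varphi(r)e^{in\theta}$. Let $\lambda_n<\lambda_n'$ be the two lowest eigenvalues of $A$ in it. Let $R_n(r)e^{in\theta}$, $R_n\ge0$, be the normalized eigenfunction for $\lambda_n$; thus $R_n$ is a multiple of $J_n(\lambda_n^{1/2}r)$. By the Airy asymptotics of Bessel functions and their zeros \cite[Chapter 11]{O}, $R_n$ concentrates in the layer $1-r\sim n^{-2/3}$, and as $n\to\infty$
\begin{equation}\label{5.1}
\begin{gathered}
\lambda_n/n^2\to1,\qquad\lambda_n'-\lambda_n\sim n^{4/3},\qquad\sup R_n\lesssim n^{1/3},\\
\gamma_n:=\int_\Omega R_n^2R_{2n}\sim n^{1/3},\qquad\int_\Omega R_n^3\sim n^{1/3}.
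\end{gathered}
\end{equation}
Fix $\chi\in C_0^\infty(-2,2)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$.

\begin{proof}[Proof of Theorem~\ref{T2}, optimality]
Let $\alpha<13/24$, let $\delta>0$ be small, and let $N\to\infty$. Put
\begin{gather*}
K=N^\delta,\qquad\ell=(NK)^{1/2},\qquad c=\lambda_{2N},\qquad k=\bigl((\lambda_{2N}-\lambda_N)/3\bigr)^{1/2},\\
\vartheta=kx+k(k^2+\lambda_N)t,\qquad\phi=\chi\bigl((x+ct-2cT)/\ell\bigr),\qquad\eps=2K/(k\gamma_N).
\end{gather*}
Then $\eps\sim KN^{-4/3}$. If $p$ is a function of $x+ct$ and $\varphi=\varphi(y)$, then
\begin{equation}\label{5.2}
\cL(pe^{ij\vartheta}\varphi)=e^{ij\vartheta}\bigl[ip\,d_j(A)+p_x(c-3j^2k^2-A)+3ijkp_{xx}+p_{xxx}\bigr]\varphi,
\end{equation}
where $d_j(\lambda)=jk(k^2+\lambda_N-j^2k^2-\lambda)$. Define
\begin{gather*}
U=\eps\phi R_N\cos(\vartheta-N\theta),\\
w_1=\phi R_{2N}\cos2N\theta+Kt\phi^2R_N\sin(\vartheta+N\theta).
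\end{gather*}
For these three waves the first two terms in \eqref{5.2} vanish. By the choice of $\eps$, the term $K\phi^2R_N\sin(\vartheta+N\theta)$ of $\cL w_1$ cancels the corresponding component of $(Uw_1)_x$. Hence
$$
\cL w_1+(Uw_1)_x=\operatorname{Re}\sum_{j=1}^2t^{j-1}\phi^{j+1}e^{ij\vartheta}\varphi_j+O_{L_2}(\ell^{1/2}),\qquad\|\varphi_j\|\lesssim K^2,
$$
and the spectrum of $\varphi_1$ lies in $[\lambda_N',\infty)$. By \eqref{5.1}, $|d_j(\lambda)|\gtrsim N^2+\lambda$ on the spectrum of $\varphi_j$. Put
$$
w=w_1+\operatorname{Re}\sum_{j=1}^2it^{j-1}\phi^{j+1}e^{ij\vartheta}d_j(A)^{-1}\varphi_j .
$$
Then \eqref{5.2} gives
$$
\|w(0)\|+\|\cL w+(Uw)_x\|_{L_1(0,T;L_2)}\lesssim\ell^{1/2},\qquad\|w(T)\|\sim K\ell^{1/2}.
$$

All these functions are supported where $x\sim N^2$, and there $\psi\sim\rho_\alpha\sim N^{4\alpha}$. We have $\|U(t)\|\lesssim K^{5/4}N^{-13/12}$ and $\|U_x\|_{L_\infty}\lesssim K$. Also, $U$ crosses any unit $x$-interval in time $O(\ell/N^2)$. Thus, with $\wt f=\cL U+UU_x$,
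$$
\|U\|_{X^\alpha(\Pi_T)}+\|\wt f\|_{L_1(0,T;L_2^\alpha)}\lesssim K^{9/4}N^{2\alpha-13/12}\to0 .
$$
Take $\wt u=U$ and $u=U+\epsilon w$, with the corresponding forces, and let $\epsilon\to0$. The constant in \eqref{1.5} must then be $\gtrsim K$, which is unbounded.
\end{proof}

\section{Non-uniqueness of weak solutions}\label{S6}

Fix $\delta>0$ with $\max(s,(2+\delta)\alpha)+5\delta<1/3$. For large $N$ put
\begin{gather*}
\Gamma=N^{2\delta},\qquad\eps=\Gamma N^{-4/3},\qquad k=\bigl(\tfrac23(\lambda_{2N}-\lambda_N)\bigr)^{1/2},\qquad h=k^2+\lambda_N,\\
W_N=2\eps R_N(r)\cos\bigl(k(x+ht)+N\theta\bigr),\qquad W_N^\sharp=\chi(x/N^{2+\delta})W_N .
\end{gather*}
Then $\cL W_N=0$ and
\begin{equation}\label{6.1}
|\partial_xW_N^\sharp|\le C\Gamma N^{-1/3}R_N\le R_N,\qquad\|W_N^\sharp(t)\|\lesssim N^{-1/3+5\delta/2}.
\end{equation}
The wave $W_N$ is unstable. We express this through a decaying solution of the adjoint linearized equation.

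\begin{lemma}\label{L6.1}
For large $N$ there is a complex solution $z$ of $\cL z+W_Nz_x=0$ on $[0,1]\times\Sigma$, vanishing on $\partial\Sigma$, such that for every $n$
\begin{gather}
\sum_{l\le3}\|\partial_x^lz(t,x,\cdot)\|_{H^2(\Omega)}\le C_nN^Ce^{-\Gamma t/C}(1+|x|/N^2)^{-n},\label{6.2}\\
\frac1{2\pi}\int_0^{2\pi}|z_x(0,x,r,\theta)|^2d\theta\ge\frac18R_{2N}^2(r)-CN^{-2}\qquad(|x|\le1).\label{6.3}
\end{gather}
\end{lemma}

\begin{proof}
For complex $\zeta$ with $|\zeta|<N^{-2}$, put $\xi_j=(j+\frac12)k+\zeta$, $j\in\mathbb Z$. We look for a solution
$$
z^\zeta=e^{i\mu t}\sum_je^{i\xi_j(x+ht)}\xi_j^{-1}q_j(y),\qquad\mu=\tfrac38k^3+\nu,\quad|\nu|\lesssim\Gamma,
$$
with $q_j$ in the sector $(j+2)N$. The equation becomes $\mathcal Dq=\eps\mathcal Bq$, where
$$
(\mathcal Dq)_j=(A+\xi_j^2-h-\mu/\xi_j)q_j,\qquad(\mathcal Bq)_j=R_N(e^{iN\theta}q_{j-1}+e^{-iN\theta}q_{j+1}).
$$
For $\nu=\zeta=0$, the entries of $\mathcal D$ with $j=0$ and $j=-1$ are $A-\lambda_{2N}$ and $A-\lambda_N$. The others are at least $A+\xi_j^2/10$, since $k^2/\lambda_N\to2$. So the kernel is spanned by $R_{2N}e^{2iN\theta}$ in position $0$ and $R_Ne^{iN\theta}$ in position $-1$. On its orthogonal complement, $\mathcal D\gtrsim N^{-2/3}(A+\xi_j^2)$.

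Nonzero $\nu,\zeta$ change the $j$th entry by $O((\Gamma+|j|)/N)$, and $\|\eps\mathcal B\|\lesssim\Gamma/N$. Split $q=q^\parallel+q^\perp$ along the kernel, with $\|q^\parallel\|\lesssim1$. A Neumann series solves the equation for $q^\perp$, holomorphically in $(\nu,\zeta)$, and gives
\begin{equation}\label{6.4}
\|q^\perp\|\lesssim\Gamma N^{-7/3},\qquad\|Aq^\perp\|\lesssim\Gamma N^{-1/3}.
\end{equation}
After multiplication by $k/2$, the equation for $q^\parallel$ has the holomorphic matrix
$$
\begin{pmatrix}-\nu&-g\\-g&\nu\end{pmatrix}+O(1),\qquad g=\tfrac12\eps k\gamma_N\sim\Gamma .
$$
Its determinant is $-\nu^2-g^2+O(\Gamma)$. By Rouch\'e's theorem it has exactly one zero $\nu(\zeta)$ in $|\nu-ig|<g/2$, and this zero is holomorphic in $\zeta$. Choose the null vector with first component $1$; its second component is $O(1)$.

By \eqref{6.4} and \eqref{1.6}, $q_0=R_{2N}e^{2iN\theta}+O(N^{-1})$ uniformly in $\Omega$. The equation also gives $\|(\xi_j^l(A+\xi_j^2)q_j)_j\|\lesssim N^2\|(\xi_j^lq_j)_j\|$ for each $l\ge0$. By induction, these weighted norms are bounded by powers of $N$. Since $\operatorname{Im}\mu\ge g/2$ and $|\zeta h|\lesssim1$, the holomorphic function $\zeta\mapsto e^{-i\zeta x}z^\zeta$ is bounded by $N^Ce^{-gt/2}$ in the norm on the left of \eqref{6.2}.

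Take $\beta\in C_0^\infty(-\frac12,\frac12)$ with $\beta\ge0$ and $\int\beta=1$, and put $z=N^2\int\beta(N^2\zeta)z^\zeta\,d\zeta$. Cauchy's estimates and integration by parts in $\zeta$ give \eqref{6.2}. For $|x|\le1$, the component of $z_x(0)$ in the sector $2N$ has modulus at least $\frac12R_{2N}-CN^{-1}$. This gives \eqref{6.3}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
We construct $U$ and $w\not\equiv0$, both vanishing at $t=0$, such that
\begin{equation}\label{6.5}
\cL w+(Uw)_x+ww_x=0 .
\end{equation}
Then $U$ and $U+w$ solve \eqref{1.1} with $f=\cL U+UU_x$.

Suppose $U$ is smooth and compactly supported, with $U=\Delta U=0$ on $\partial\Sigma$. Then $f\in L_1(0,T;H_0^1)$, and Theorem~\ref{T1} applied to $U+w$ solves \eqref{6.5} uniquely in $C([0,T];H^1_0)$. Subtract the identities \eqref{1.3} for $U$ from those for $U+w$, and use \eqref{6.5} tested with $U$ and with $2\Delta U+U^2$. This gives
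\begin{equation}\label{6.6}
\frac d{dt}\int_\Sigma w^2=-\int_\Sigma U_xw^2,\qquad
\frac d{dt}\int_\Sigma\Bigl(|\nabla w|^2-Uw^2-\frac{w^3}3\Bigr)=-\int_\Sigma U_tw^2 .
\end{equation}

\emph{Step 1. A finite cascade.} We choose large numbers $p$, $B$, $N_0$, in this order, with $B>p$ and $N_0\ge2^B$ dyadic. The exponents $C,C_1,C_2$ below do not depend on them. Put $a_N=N^{-B}$.

Given a dyadic $N^*\ge N_0$, we define $U$ in consecutive stages $N=N^*,N^*/2,\dots,N_0$. Stage $N$ starts at a time $t_N$, and its length lies in $[N^{-p},2N^{-\delta}]$. The total length is therefore less than $\min(1,T)$. Just before $t_N$, the function $U$ is a copy $W^{\rm old}$ of $W^\sharp_{2N}$, translated in $t$, rotated, and centred at a point $x_{2N}$. At time $t_N$ we require
\begin{equation}\label{6.7}
\|w\|^2\le2a_{2N}^2,\qquad\int_{|x-x_{2N}|\le2(2N)^{2+\delta}}R_{2N}w^2\ge a_{2N}^2 .
\end{equation}
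We start at $t_{N^*}=0$ with $W^{\rm old}=W^\sharp_{2N^*}$ and $w(0)=a_{2N^*}\chi(x)R_{2N^*}(r)/\|\chi\|$. Then \eqref{6.7} holds by \eqref{5.1}.

On stage $N$ we shall have $\|w\|^2\le2a_N^2$, $\|U\|_{L_\infty}\le1$ and $\int\|U_t\|_{L_\infty}dt\le N^3$. Integrate the second identity in \eqref{6.6} over this stage and the preceding ones. It follows that
\begin{equation}\label{6.8}
\|w(t)\|_{H^1}\le N^2a_N\qquad\text{on stage }N.
\end{equation}

\emph{Step 2. Seeding the instability.} Write $a=a_N$. By \eqref{6.7} and the Cauchy--Schwarz inequality, the integral of $R_{2N}^2w^2(t_N)$ over the region in \eqref{6.7} is at least $a_{2N}^2/2$. Use \eqref{6.3}, the pigeonhole principle in $x$, and averaging over rotations. We find a rotation and a point $x_N$, with $|x_N-x_{2N}|\lesssim N^{2+\delta}$, such that the correspondingly rotated and translated $z$ satisfies
$$
\int_{|x-x_N|\le1}w^2(t_N)|z_x(0)|^2\ge N^{-3}a_{2N}^2 .
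$$
Move $W_N$ and $W_N^\sharp$ in the same way. Put $\sigma=N^{-p}$, and shift the time origin of these functions and of $z$ to $t_N+\sigma$. Let $z^0=z(t_N+\sigma)$. After replacing $z$ by its real or imaginary part, the function $\Phi=\chi(x-x_N)w(t_N)z^0_x\in H_0^1$ satisfies
$$
\|\Phi\|\ge N^{-3}a,\qquad\|\Phi\|_{H^1}\le N^Ca .
$$
So $\|P_{\le K}\Phi\|\ge\|\Phi\|/2$ for some fixed power $K$ of $N$. For suitable $C_1,C_2$, the function $V=N^{-C_1}\chi(x-x_N)P_{\le K}\Phi/\|\Phi\|$ satisfies
\begin{equation}\label{6.9}
\|V\|_{H^4}\le N^{-2},\qquad\int_\Sigma Vw(t_N)z_x^0\ge N^{-C_2}a .
\end{equation}

Let $\eta$ be smooth and non-decreasing, with $\eta=0$ on $(-\infty,0]$ and $\eta=1$ on $[1,\infty)$. On stage $N$ define
\begin{equation}\label{6.10}
U=(1-\eta)W^{\rm old}+\eta W_N^\sharp\pm\eta'V,
\end{equation}
where $\eta,\eta'$ are evaluated at $(t-t_N)/\sigma$. The bounds on $U$ required in Step 1 hold, and $\|U_x\|_{L_\infty}\lesssim\Gamma$.

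For either sign, \eqref{6.6} gives $\|w\|<a$ on $[t_N,t_N+\sigma]$. On this interval, use \eqref{6.5} for frequencies below $\sigma^{-1/4}$ and \eqref{6.8} for the others. This gives $\|w(t)-w(t_N)\|\lesssim\sigma^{1/4}N^2a$. Now test \eqref{6.5} with $z^0$, and replace $w(t)$ by $w(t_N)$ in the linear terms:
$$
\int_\Sigma w(t_N+\sigma)z^0=I_0\pm\sigma\int_\Sigma Vw(t_N)z_x^0+O(N^C\sigma^{5/4}a).
$$
Here $I_0$ does not depend on the sign. If $p$ is large, then by \eqref{6.9} we can choose the sign so that
\begin{equation}\label{6.11}
\Bigl|\int_\Sigma w(t_N+\sigma)z^0\Bigr|\ge\tfrac12N^{-p-C_2}a .
\end{equation}

\emph{Step 3. Amplification.} End stage $N$ at the first time when $\|w(t)\|^2=(1+t)a^2$. We claim that this happens no later than $t'=t_N+\sigma+N^{-\delta}$. Suppose it does not. By \eqref{6.2}, on $[t_N+\sigma,t']$ and for every $n$,
$$
\Bigl|\frac d{dt}\int_\Sigma wz\Bigr|=\Bigl|\int_\Sigma\bigl((W_N^\sharp-W_N)w+\tfrac12w^2\bigr)z_x\Bigr|\le C_nN^{C-n\delta}a+N^Ca^2 .
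$$
Also $|\int_\Sigma w(t')z(t')|\le N^Ce^{-N^\delta/C}a$. For large $B$ and $N_0$, these bounds contradict \eqref{6.11}.

At the stopping time $\frac d{dt}\|w\|^2\ge a^2$. By \eqref{6.6} and \eqref{6.1}, condition \eqref{6.7} then holds with $N$ in place of $2N$. So the next stage can begin. After stage $N_0$, we keep $U=W^\sharp_{N_0}$ up to time $T$.

\emph{Step 4. The limit $N^*\to\infty$.} Translate each cascade in $x$ so that $x_{N_0}=0$. Then $|x_N|\lesssim N^{2+\delta}$, and $(2N)^{-p}\le t_N\lesssim N^{-\delta}$ for $N<N^*$. For fixed $N$, the functions $V$ have a common compact support and are bounded in every $H^n$. Along a diagonal subsequence, all times, centres, rotations, signs and functions $V$ therefore converge. The limit $U$ has the form \eqref{6.10} on infinitely many stages, which accumulate only at $t=0$.

By \eqref{6.6} and \eqref{6.8}, the functions $w$ are bounded in $L_\infty(0,T;H_0^1)$. A subsequence converges in $C_w([0,T];H_0^1)$, and locally in $L_2$ uniformly in $t$, to a solution $w$ of \eqref{6.5}. The bound \eqref{6.8} persists. Together with Theorem~\ref{T1} on intervals away from $0$, it gives $w\in C([0,T];H_0^1)$ and $w(0)=0$. The lower bound \eqref{6.7} at the end of stage $N_0$ concerns a fixed bounded region, so it persists too. Hence $w\not\equiv0$.

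\emph{Step 5. The function spaces.} On stage $N$, \eqref{6.1}, \eqref{6.9} and \eqref{6.10} give, for $j=0,1$,
$$
\sup_t\|U\|_{H^j}+\int\|f\|_{H^j}\,dt\lesssim N^{j-1/3+5\delta}.
$$
Indeed, relative to the bound in \eqref{6.1}, differentiating $\eta$ costs $O(1)$ after integration in time. The commutator of $\cL$ with the spatial cut-off costs $O(N^{-\delta})$, and the term $UU_x$ costs $O(\Gamma)$. Both $U$ and $f$ are supported in $|x|\lesssim N^{2+\delta}$. By the choice of $\delta$,
$$
f\in L_1(0,T;L_2^\alpha\cap H^s),\qquad U\in C([0,T];L_2^\alpha\cap H^s),\qquad U(0)=0 .
$$
Moreover, $\int_\Omega|\nabla U|^2dy\lesssim N^{-2/3+4\delta}$ on stage $N$, so $U\in X^\alpha(\Pi_T)$.

For a smooth weight $\rho(x)$ that is bounded together with its derivatives, the computation leading to \eqref{4.4} gives, for $t>0$,
$$
\frac d{dt}\int_\Sigma\rho w^2=\int_\Sigma\Bigl[\rho'\bigl(\tfrac23w^3+Uw^2-3w_x^2-|\nabla_yw|^2\bigr)+(\rho'''-\rho U_x)w^2\Bigr].
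$$
Let $\rho$ increase to $\rho_\alpha$, with $\rho'$ and $\rho'''$ uniformly bounded. On stage $N$ we have $\rho_\alpha|U_x|\lesssim N^2$, so by \eqref{6.8} the right-hand side stays bounded. Thus $w\in L_\infty(0,T;L_2^\alpha)$. Since $\rho_\alpha'$ is bounded, $w\in X^\alpha(\Pi_T)$.

So $U$ and $U+w$ are two distinct solutions in the required class. They satisfy the first identity in \eqref{1.3} for $t>0$ by Theorem~\ref{T1}, and up to $t=0$ by continuity.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABC} D.~Albritton, E.~Bru\'e, M.~Colombo, \emph{Non-uniqueness of Leray solutions of the forced Navier--Stokes equations}, Ann. of Math. \textbf{196} (2022), 415--455.

\bibitem{AD} E.~Avelino, G.~Doronin, \emph{Low-regularity well-posedness for the ZK equation on a half-strip}, arXiv:2605.23092.

\bibitem{B} J.~Bourgain, \emph{Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations. II}, Geom. Funct. Anal. \textbf{3} (1993), 209--262.

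\bibitem{CL} G.~Cao-Labora, \emph{Low regularity analysis of the Zakharov--Kuznetsov equation on $\R\times\mathbb T$}, arXiv:2502.01818.

\bibitem{F15} A.~V.~Faminskii, \emph{An initial-boundary value problem for three-dimensional Zakharov--Kuznetsov equation}, arXiv:1506.07092.

\bibitem{F24} A.~V.~Faminskii, \emph{Initial-boundary value problems for the three-dimensional Zakharov--Kuznetsov equation}, Zap. Nauchn. Sem. POMI \textbf{536} (2024), 336--378.

\bibitem{HK} S.~Herr, S.~Kinoshita, \emph{Subcritical well-posedness results for the Zakharov--Kuznetsov equation in dimension three and higher}, arXiv:2001.09047.

\bibitem{IKT} A.~D.~Ionescu, C.~E.~Kenig, D.~Tataru, \emph{Global well-posedness of the KP-I initial-value problem in the energy space}, Invent. Math. \textbf{173} (2008), 265--304.

\bibitem{KPV} C.~E.~Kenig, G.~Ponce, L.~Vega, \emph{Oscillatory integrals and regularity of dispersive equations}, Indiana Univ. Math. J. \textbf{40} (1991), 33--69.

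\bibitem{KST} H.~Koch, H.~F.~Smith, D.~Tataru, \emph{Sharp $L^p$ bounds on spectral clusters for Lipschitz metrics}, Amer. J. Math. \textbf{136} (2014); arXiv:1207.2417.

\bibitem{La} N.~A.~Larkin, \emph{Global regular solutions for the 3D Zakharov--Kuznetsov equation posed on a bounded domain}, Differential Integral Equations \textbf{29} (2016), 775--790.

\bibitem{LS} F.~Linares, J.-C.~Saut, \emph{The Cauchy problem for the 3D Zakharov--Kuznetsov equation}, Discrete Contin. Dyn. Syst. \textbf{24} (2009), 547--565.

\bibitem{MP} L.~Molinet, D.~Pilod, \emph{Bilinear Strichartz estimates for the Zakharov--Kuznetsov equation and applications}, arXiv:1302.2933.

\bibitem{O} F.~W.~J.~Olver, \emph{Asymptotics and Special Functions}, Academic Press, 1974.

\bibitem{V} M.~Vishik, \emph{Instability and non-uniqueness in the Cauchy problem for the Euler equations of an ideal incompressible fluid. Parts I, II}, arXiv:1805.09426, arXiv:1805.09440.

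\bibitem{ZK} V.~E.~Zakharov, E.~A.~Kuznetsov, \emph{Three-dimensional solitons}, Sov. Phys. JETP \textbf{39} (1974), 285--286.

\bibitem{Z} Y.~Zhou, \emph{Uniqueness of weak solution of the KdV equation}, Internat. Math. Res. Notices (1997), no.~6, 271--283.

\end{thebibliography}

\end{document}
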